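\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Clop}{\mathrm{Clop}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Openly generated compacta without convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC an infinite zero-dimensional openly generated (that is, $\kappa$-metrizable) compact space in which the support of every Radon measure is extremally disconnected. This space contains no non-trivial convergent sequences and carries no strictly positive measure, and its Banach space of continuous functions has the Grothendieck property. Such spaces exist at every finite level of Milovich's hierarchy between openly generated compacta and Dugundji compacta. In particular, every level contains a non-dyadic space, which answers a question of Milovich. An infinite openly generated compactum without non-trivial convergent sequences exists already in weight $\cc^+$, and under the Continuum Hypothesis this weight is the smallest possible.
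\end{abstract}

\maketitle

\section{Introduction}

A classical property of dyadic compacta, the continuous images of Cantor cubes $\{0,1\}^\tau$, is that every infinite one contains a non-trivial convergent sequence, see \cite[3.12.12]{Eng}. By a theorem of R.~Haydon \cite{Hay}, this applies to the {\em Dugundji compacta} of A.~Pe\l czy\'nski \cite{Pel}. These are the compact spaces $X$ such that every embedding of $X$ into a compact space $K$ admits a positive linear extension operator $C(X)\to C(K)$ preserving constants. In dimension zero they are exactly the retracts of Cantor cubes.

E.~\v S\v cepin \cite{S76}, \cite{S79}, \cite{S81} carried a large part of the theory of dyadic and Dugundji spaces over to $\kappa$-metrizable compacta. He proved that these coincide with the {\em openly generated} compacta, the limits of $\sigma$-complete inverse spectra of metrizable compacta with open projections. A zero-dimensional compactum is openly generated if and only if its Boolean algebra of clopen sets has the Freese--Nation property \cite[2.2.3]{HS}. V.~Valov \cite{V} characterized openly generated compacta by non-linear extension operators, see also \cite{BR}.

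\begin{theorem}[\v S\v cepin]\label{shchepin}
Every Dugundji compactum is openly generated. Every openly generated compactum has countable cellularity, and it is Dugundji if its weight is at most $\aleph_1$.
\end{theorem}

The restriction on the weight is essential. L.~Shapiro \cite{Sha} proved that the hyperspace $\exp(\{0,1\}^{\aleph_2})$, which is openly generated, is not even dyadic. This hyperspace, however, still contains large Cantor cubes and carries a strictly positive measure. We know of no published answer to the following basic question.

\begin{problem}\label{prob1}
Does every infinite openly generated compactum contain a non-trivial convergent sequence?
\end{problem}

The gap between openly generated and Dugundji compacta was analyzed by D.~Milovich \cite{Mil}. A subalgebra $B$ of a Boolean algebra $A$ is {\em relatively complete} if above each $a\in A$ there is a smallest element of $B$. A family of countable subalgebras of $A$ is a {\em club} if it is cofinal among all countable subalgebras and closed under unions of increasing sequences. For $d\ge1$ we call a zero-dimensional compactum $X$ {\em $d$-open} if the algebra $\Clop(X)$ of its clopen sets has a club $\C$ such that, for any $B_1,\dots,B_d\in\C$, the subalgebra generated by $B_1\cup\dots\cup B_d$ is relatively complete. This property becomes stronger as $d$ grows. For $d=1$ it is equivalent to being openly generated.

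\begin{theorem}[Milovich]\label{milovich}
An infinite zero-dimensional compactum $X$ is Dugundji if and only if it is $d$-open for every $d\ge1$ such that $\aleph_d\le w(X)$.
\end{theorem}

Milovich showed that this hierarchy is strict, using spaces of hypergraphs without cliques. In an early version of \cite{Mil}, where $d$-open spaces appear as $(d+1)$-openly generated spaces, he asked whether its second level already forces dyadicity.

\begin{problem}[Milovich]\label{prob2}
Is there a non-dyadic $2$-open compactum?
\end{problem}

In this paper we answer Problem~\ref{prob1} in the negative and Problem~\ref{prob2} in the affirmative. Our main result, Theorem~\ref{main1}, says that {\em for every $d\ge1$ there is an infinite $d$-open compactum in which the support of each Radon measure is extremally disconnected}. Theorem~\ref{main2} gives $d$-open compacta of weight $\beth_d^+$ without non-trivial convergent sequences. By Theorem~\ref{milovich}, no single example can serve for all $d$, and under GCH the weight $\beth_d^+$ cannot be lowered.

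In Sections~\ref{s2} and~\ref{s3} we assign a $d$-open compactum to every labelled hypergraph. In Section~\ref{s4} we find hypergraphs that have, for each measure, an edge which is generic for that measure. The main theorems and their consequences for function spaces are proved in Section~\ref{s5}.

\section{Colorings of labelled hypergraphs}\label{s2}

By a compactum we mean a compact Hausdorff space. We write $\IN=\{1,2,\dots\}$ and denote by $T=\IN\cup\{\infty\}$ its one-point compactification. For $k\in\IN$ let $\bar k\in\{0,1\}$ be the parity of $k$, and put $\bar\infty=0$. The family of $d$-element subsets of a set $V$ is denoted by $[V]^d$. As usual, $\beth_0=\aleph_0$, $\beth_{n+1}=2^{\beth_n}$ and $\cc=\beth_1$.

Fix $d\in\IN$. For $n\in\IN$ consider the finite abelian groups $A_n=(\IZ/(d+1)\IZ)^n$ and $G_n=(A_n)^n$, and the set
$$F_n=\{a\in G_n: a(j)=0\mbox{ for some }j\in\{1,\dots,n\}\}.$$
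Then $|F_n|/|G_n|\le n/|A_n|\le\frac12$. The product $G=\prod_{n\in\IN}G_n$ is a zero-dimensional compact metrizable group satisfying $(d+1)g=0$ for all $g\in G$. Its $F_\sigma$-subset
$$N=\{g\in G: g_n\in F_n\mbox{ for all but finitely many }n\}$$
has Haar measure zero.

\begin{definition}
A {\em labelled hypergraph} is a triple $H=(V,E,\gamma)$ consisting of an infinite set $V$ of vertices, a set $E\subset[V]^{d+1}$ of edges and a function $\gamma:E\to G$. For a coloring $h\in G^{[V]^d}$ and an edge $e\in E$ we put
$$\sigma_e(h)=\gamma(e)+\sum_{s\in[e]^d}h(s)\in G.$$
\end{definition}

Given $H$, consider the zero-dimensional compactum $Z=G^{[V]^d}\times\{0,1\}^E$. Its coordinates are indexed by the set $[V]^d\cup E$. Let $Y_\infty=Z$, and for $k\in\IN$ let $Y_k$ be the set of all $(h,c)\in Z$ such that for every $e\in E$
\begin{equation}\label{rule}
c(e)\ne\bar k\quad\Longrightarrow\quad \sigma_e(h)_n\in F_n\ \mbox{ for all }n\ge k.
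\end{equation}
Each $Y_k$ is closed. It is non-empty, since we can take $c$ identically equal to $\bar k$. Hence $\{(t,z)\in T\times Z:z\in Y_t\}$ is a closed subset of $T\times Z$ that projects onto $T$.

For subsets $W_1,\dots,W_d\subset V$ let $\W$ be the family of all $a\in[V]^d\cup E$ that are contained in at least one $W_i$. We write $z\equiv_\W z'$ if the points $z,z'\in Z$ have the same coordinates at all $a\in\W$. If all the sets $W_i$ are empty, then any two points of $Z$ are equivalent.

The conclusion of (\ref{rule}) confines $\sigma_e(h)$ to the null set $N$. Nevertheless, for large $k$ it can be arranged simultaneously for any fixed finite set of edges outside $\W$. This gives the following extension property. The choice of the sets $s_j$ in its proof is the same observation that Milovich uses for his hypergraph spaces \cite{Mil}.

\begin{proposition}\label{extension}
Let $\W$ be as above, let $t\in T$ and $z\in Y_t$, and let $O$ be a neighborhood of $z$ in $Z$. There are an open neighborhood $T'\subset T$ of $t$ and an open $\equiv_\W$-saturated neighborhood $O'\subset Z$ of $z$ with the following property: for any $t'\in T'$ and $z'\in Y_{t'}\cap O'$ there is a point $z''\in Y_{t'}\cap O$ such that $z''\equiv_\W z'$.
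\end{proposition}

\begin{proof}
Write $z=(h,c)$. After shrinking $O$, we can find finite sets $E_0\subset E$ and $S_0\subset[V]^d$ and a number $m\ge|E_0|$ such that $[e]^d\subset S_0$ for all $e\in E_0$, and $O$ consists of the pairs $(h',c')$ satisfying
$$c'(e)=c(e)\ \mbox{ for }e\in E_0,\qquad h'(s)_n=h(s)_n\ \mbox{ for }s\in S_0,\ n\le m.$$
Let $O'$ be defined by the same equations, taken only for $e\in E_0\cap\W$ and $s\in S_0\cap\W$. Put $T'=\{t\}$ if $t\in\IN$, and $T'=\{t'\in T:t'>m\}$ if $t=\infty$.

Let $e_1,\dots,e_r$ be the edges in $E_0\setminus\W$, so that $r\le m$. For each $j\le r$ and $i\le d$ pick a vertex in $e_j\setminus W_i$. For a fixed $j$, the vertices picked lie in some set $s_j\in[e_j]^d$, and then $s_j\notin\W$.

Now let $t'\in T'$ and $z'=(h',c')\in Y_{t'}\cap O'$. We define $z''=(h'',c'')$. At the coordinates from $\W$ let $z''$ coincide with $z'$. For $s\in[V]^d\setminus\W$ and $n\le m$ put $h''(s)_n=h(s)_n$. For $n>m$ and $j\le n$ define the elements $h''(s)_n(j)\in A_n$, $s\in[V]^d\setminus\W$, as follows.
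\begin{itemize}
\item If $j>r$, all of them are zero.
\item If $j\le r$, they are zero for $s\ne s_j$, and $h''(s_j)_n(j)$ is the unique element of $A_n$ for which $\sigma_{e_j}(h'')_n(j)=0$.
\end{itemize}
Different indices $j$ concern different coordinates of $G_n$, so these choices do not interfere, even if some of the sets $s_j$ coincide. As a result,
\begin{equation}\label{tail}
\sigma_{e_j}(h'')_n\in F_n\quad\mbox{for all }j\le r\mbox{ and }n>m.
\end{equation}
Finally, put $c''(e_j)=c(e_j)$ for $j\le r$, and $c''(e)=\bar{t'}$ for all other edges $e\notin\W$.

By construction, $z''\equiv_\W z'$ and $z''\in O$. It remains to check (\ref{rule}) when $t'=k\in\IN$. Let $c''(e)\ne\bar k$. If $e\in\W$, then $[e]^d\subset\W$, and the conclusion of (\ref{rule}) holds because $z'\in Y_k$. Otherwise $e=e_j$ for some $j$, and by (\ref{tail}) we only have to consider $n$ with $k\le n\le m$. If such an $n$ exists, then $t=k$ by the definition of $T'$. Since $c(e)=c''(e)\ne\bar k$, $z\in Y_k$ and $z''\in O$, we obtain $\sigma_e(h'')_n=\sigma_e(h)_n\in F_n$.
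\end{proof}

\section{The $d$-open compactum of a labelled hypergraph}\label{s3}

Fix a labelled hypergraph $H=(V,E,\gamma)$. We define zero-dimensional compacta $X_\xi$, $\xi\le\w_1$, by recursion. Let $X_0$ be a singleton. Given $X_\xi$, let $P_\xi$ be the set of all pairs $p=(\xi,\varphi)$, where $\varphi:X_\xi\to T$ is continuous. For such a pair write $\varphi_p=\varphi$. Put
$$X_{\xi+1}=\big\{(x,(z_p)_{p\in P_\xi})\in X_\xi\times Z^{P_\xi}: z_p\in Y_{\varphi_p(x)}\mbox{ for all }p\in P_\xi\big\}.$$
This is a closed subset of $X_\xi\times Z^{P_\xi}$ that projects onto $X_\xi$. At limit ordinals take inverse limits. Finally, let
$$X(H)=X_{\w_1}.$$

We regard $X_\xi$ as a closed subset of $Z^{P_{<\xi}}$, where $P_{<\xi}=\bigcup_{\eta<\xi}P_\eta$, and we put $P=P_{<\w_1}$. For $\eta\le\xi$ the projection $X_\xi\to X_\eta$ is surjective and will be written as $x\mapsto x|\eta$. The $p$-th component of a point $x$ is denoted by $x_p=(h_p(x),c_p(x))\in Z$.

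\begin{proposition}\label{weight}
The space $X(H)$ is infinite, and $|V|\le w(X(H))\le|V|^{\aleph_0}$.
\end{proposition}

\begin{proof}
The space $X_1=\prod_{t\in T}Y_t$ maps onto $Y_\infty=Z$, which has weight $|V|$. Let $\tau=|V|^{\aleph_0}$. If $w(X_\xi)\le\tau$, then $X_\xi$ has at most $\tau$ clopen sets. Hence $|P_\xi|\le\tau^{\aleph_0}=\tau$ and $w(X_{\xi+1})\le\tau$. As $\aleph_1\le\tau$, this bound also persists at all limit stages $\xi\le\w_1$.
\end{proof}

\begin{theorem}\label{dopen}
For every labelled hypergraph $H$ the compactum $X=X(H)$ is $d$-open.
\end{theorem}

\begin{proof}
We may assume that $P\cap V=\emptyset$. The coordinates of the product $Z^P$ are indexed by the pairs $(p,a)$ with $p\in P$ and $a\in[V]^d\cup E$. For $M\subset P\cup V$ let $I(M)$ be the set of those pairs for which $p\in M$ and $a\subset M$.

A continuous map from a compact subspace of a product to a metrizable space depends on countably many coordinates. So for every $p\in P_\xi$ we can fix a countable set $D(p)\subset P_{<\xi}\cup V$ such that $\varphi_p$ depends only on the coordinates from $I(D(p))$. Call a set $M\subset P\cup V$ {\em admissible} if $D(p)\subset M$ for all $p\in M\cap P$. Unions of admissible sets are admissible, and each countable set lies in a countable admissible set.
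\smallskip

First we define a club. For a countable admissible set $M$ let $B_M$ be the countable algebra of all clopen subsets of $X$ that depend only on the coordinates from $I(M)$. By compactness, each member of $B_M$ depends on finitely many of these coordinates. Therefore the assignment $M\mapsto B_M$ preserves unions of increasing sequences. For each $b\in\Clop(X)$ fix a countable admissible set $M(b)$ with $b\in B_{M(b)}$, and for a countable subalgebra $B$ put $M(B)=\bigcup_{b\in B}M(b)$. The operation $B\mapsto B_{M(B)}$ preserves unions of increasing sequences and satisfies $B\subset B_{M(B)}$. Hence its fixed points form a club $\C$. Each member of $\C$ has the form $B_M$ for a countable admissible set $M$.

Now fix countable admissible sets $M_1,\dots,M_d$. For $x,y\in X_\xi$ write $x\sim y$ if $x$ and $y$ agree at all their coordinates that belong to $I(M_1)\cup\dots\cup I(M_d)$. Denote by $[O]$ the $\sim$-saturation of a set $O\subset X_\xi$. By compactness, the algebra generated by $B_{M_1}\cup\dots\cup B_{M_d}$ consists exactly of the saturated clopen subsets of $X$. For a clopen set $b\subset X$ the set $[b]$ is closed. If it is also open, then it is the smallest element of this algebra containing $b$. So it suffices to prove the following statement for every $\xi\le\w_1$:
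\begin{itemize}
\item[$(*_\xi)$] the saturation of every open subset of $X_\xi$ is open.
\end{itemize}

For $p\in P$ and $i\le d$ put $W_i^p=M_i\cap V$ if $p\in M_i$, and $W_i^p=\emptyset$ otherwise. Let $\equiv_p$ be the relation $\equiv_\W$ on $Z$ determined by the sets $W_1^p,\dots,W_d^p$. Then $x\sim y$ in $X_\xi$ if and only if $x_p\equiv_p y_p$ for all $p\in P_{<\xi}$. We shall use the following fact:
\begin{itemize}
\item[$(\dagger)$] if $w\sim y$ in $X_\xi$, $p\in P_\xi$ and $z\in Y_{\varphi_p(y)}$, then $z'\equiv_p z$ for some $z'\in Y_{\varphi_p(w)}$.
\end{itemize}
Indeed, if $p$ belongs to some $M_i$, then $\varphi_p(w)=\varphi_p(y)$ by admissibility, and we take $z'=z$. Otherwise all points of $Z$ are $\equiv_p$-equivalent, and any point of the non-empty set $Y_{\varphi_p(w)}$ will do.
\smallskip

We prove $(*_\xi)$ by induction, the case $\xi=0$ being trivial. Let $\xi$ be a limit ordinal. The sets $O=\{x\in X_\xi:x|\eta\in U\}$, where $\eta<\xi$ and $U\subset X_\eta$ is open, form a base of $X_\xi$. Suppose that $y\in X_\xi$ and $y|\eta\sim w$ for some $w\in U$. Applying $(\dagger)$ recursively, we extend $w$ to a point of $X_\xi$ equivalent to $y$. This shows that $[O]=\{y\in X_\xi:y|\eta\in[U]\}$, and this set is open by $(*_\eta)$.
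\smallskip

Next assume $(*_\xi)$, and take an open set $O\subset X_{\xi+1}$ and a point $x\in O$. We shall find a saturated open set $\Omega$ with $x\in\Omega\subset[O]$. Since $x\in O$ is arbitrary, this will prove that $[O]$ is open.

Choose an open neighborhood $U$ of $x|\xi$, a finite set $Q\subset P_\xi$ and neighborhoods $O_p\subset Z$ of the points $x_p$, $p\in Q$, such that
$$\{y\in X_{\xi+1}: y|\xi\in U\mbox{ and }y_p\in O_p\mbox{ for all }p\in Q\}\subset O.$$
For each $p\in Q$ apply Proposition~\ref{extension} to the relation $\equiv_p$, the points $t=\varphi_p(x|\xi)$ and $z=x_p$, and the neighborhood $O_p$. Let $T_p'$ and $O_p'$ be the resulting sets. Shrinking $U$, we can assume that $\varphi_p(U)\subset T'_p$ for all $p\in Q$. The set
$$\Omega=\{y\in X_{\xi+1}: y|\xi\in[U]\mbox{ and }y_p\in O'_p\mbox{ for all }p\in Q\}$$
is saturated, contains $x$, and is open by $(*_\xi)$.

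Given $y\in\Omega$, choose $w\in U$ with $w\sim y|\xi$. By $(\dagger)$, for every $p\in P_\xi$ there is a point $z_p\in Y_{\varphi_p(w)}$ with $z_p\equiv_p y_p$. For $p\in Q$ we have $z_p\in O_p'$, because $O_p'$ is $\equiv_p$-saturated, and we have $\varphi_p(w)\in T'_p$. So we can replace $z_p$ by a $\equiv_p$-equivalent point of $Y_{\varphi_p(w)}\cap O_p$. After these replacements the point $(w,(z_p)_{p\in P_\xi})$ belongs to $O$ and is equivalent to $y$. Hence $\Omega\subset[O]$.
\end{proof}

\section{Generic edges}\label{s4}

\begin{definition}
Let $H=(V,E,\gamma)$ be a labelled hypergraph and $\mu$ a Radon probability measure on $G^{[V]^d}$. An edge $e\in E$ is called {\em $\mu$-generic} if $\mu(\sigma_e^{-1}(N))=0$.
\end{definition}

To find generic edges we shall use the Erd\H os--Rado Theorem \cite{ER}. Put $\exp_0(\kappa)=\kappa$ and $\exp_{r+1}(\kappa)=2^{\exp_r(\kappa)}$ for an infinite cardinal $\kappa$. The theorem says that if the $(r+1)$-element subsets of a set of cardinality $\exp_r(\kappa)^+$ are colored with at most $\kappa$ colors, then there is a homogeneous subset of cardinality $\kappa^+$.

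\begin{proposition}\label{atomic}
There is a labelled hypergraph with $\beth_d^+$ vertices that has a $\mu$-generic edge for every probability measure $\mu$ concentrated on a countable subset of $G^{[V]^d}$.
\end{proposition}

\begin{proof}
Let $V=\beth_d^+=\exp_{d-1}(\cc)^+$ and $E=[V]^{d+1}$. Give all edges the same label $g\in G\setminus N$. Suppose that $\mu$ is concentrated on a countable set $D$. Color each $s\in[V]^d$ by the element $(h(s))_{h\in D}$ of $G^D$. There are at most $\cc$ colors, so for some edge $e$ all $d+1$ members of $[e]^d$ have the same color. Since $d+1$ annihilates $G$, we get $\sigma_e(h)=g\notin N$ for every $h\in D$.
\end{proof}

For arbitrary measures we need many different labels, together with a partition theorem that keeps all of them available. Call a function $\Phi:V_1\times\dots\times V_r\to[0,1]$ {\em cylindrical} if it can be written as
$$\Phi(v)=\mu\big(C_1(v)\cap\dots\cap C_r(v)\big),$$
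where the sets $C_i(v)$ are events in a probability space with measure $\mu$, and $C_i(v)$ does not depend on the $i$-th coordinate of $v$.

The proof of the next theorem combines two familiar devices. One is the doubling of a variable, as in the estimates for cylinder intersections in \cite{BNS}. The other is the stability of the inner product in a Hilbert space, cf.\ \cite{KM}.

\begin{theorem}\label{partition}
For every $r\in\IN$, every infinite cardinal $\lambda<\beth_\w$ and every non-empty set $\Lambda$ with $|\Lambda|<\beth_\w$ there are sets $V_1,\dots,V_r$ of cardinality $<\beth_\w$ and a function $\gamma:V_1\times\dots\times V_r\to\Lambda$ with the following property. For any cylindrical functions $\Phi_j$, $j<\lambda$, on $V_1\times\dots\times V_r$ there is a subset $R$ of this product such that each $\Phi_j$ is constant on $R$ and $\gamma(R)=\Lambda$.
\end{theorem}

\begin{proof}
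We use induction on $r$, for all $\lambda$ and $\Lambda$ at once. For $r=1$ all cylindrical functions are constant, so we can take $V_1=\Lambda$ and let $\gamma$ be the identity.

Let $r\ge2$. Put $\kappa=\max\{2^\lambda,|\Lambda|\}$ and $V_1=(2^\kappa)^+$. Apply the inductive hypothesis to the number $r-1$, the cardinal $|V_1|$ and the set $\Lambda^{V_1}$. We obtain a product $W=V_2\times\dots\times V_r$ and a function $\gamma':W\to\Lambda^{V_1}$. Define
$$\gamma(\alpha,w)=\gamma'(w)(\alpha)\quad\mbox{for }(\alpha,w)\in V_1\times W.$$

Let $\Phi_j$, $j<\lambda$, be cylindrical functions on $V_1\times W$, represented by measures $\mu_j$ and events $C_{j,i}$. Then
$$\Phi_j(\alpha,w)=\mu_j\big(C_{j,1}(w)\cap D_j(\alpha,w)\big),\quad\mbox{where }D_j(\alpha,w)=\bigcap_{i=2}^rC_{j,i}(\alpha,w).$$
For $j<\lambda$ and $\alpha,\beta\in V_1$ the function
$$\Psi_{j,\alpha,\beta}(w)=\mu_j\big(D_j(\alpha,w)\cap D_j(\beta,w)\big)
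=\mu_j\Big(\bigcap_{i=2}^r\big(C_{j,i}(\alpha,w)\cap C_{j,i}(\beta,w)\big)\Big)$$
is cylindrical on $W$. There are at most $|V_1|$ such functions. So there is a set $R'\subset W$ with $\gamma'(R')=\Lambda^{V_1}$ on which each $\Psi_{j,\alpha,\beta}$ takes a constant value $\psi_j(\alpha,\beta)=\psi_j(\beta,\alpha)$.

Color each pair $\{\alpha,\beta\}\in[V_1]^2$ by the sequence $(\psi_j(\alpha,\beta))_{j<\lambda}$. There are at most $2^\lambda\le\kappa$ colors. The Erd\H os--Rado Theorem gives a set $A\subset V_1$ of cardinality $\kappa^+$ and numbers $\psi_j$ such that $\psi_j(\alpha,\beta)=\psi_j$ for all distinct $\alpha,\beta\in A$. Since $\gamma'(R')=\Lambda^{V_1}$, we can now choose $w\in R'$ so that the function $\gamma'(w)$ takes every value in $\Lambda$ at $\kappa^+$ points of $A$.

We claim that for each $j<\lambda$ the function $\alpha\mapsto\Phi_j(\alpha,w)$ is constant on $A$ outside a countable set. Let $u_\alpha,f\in L_2(\mu_j)$ be the indicator functions of $D_j(\alpha,w)$ and $C_{j,1}(w)$, respectively. Then
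$$\Phi_j(\alpha,w)=\langle f,u_\alpha\rangle\quad\mbox{and}\quad\langle u_\alpha,u_\beta\rangle=\psi_j\ \mbox{ for distinct }\alpha,\beta\in A.$$
If the claim fails, we can recursively choose pairwise disjoint pairs $\{\alpha_\xi,\beta_\xi\}\subset A$, $\xi<\w_1$, with $\langle f,u_{\alpha_\xi}-u_{\beta_\xi}\rangle\ne0$. For $\xi\ne\eta$ we have
$$\langle u_{\alpha_\xi}-u_{\beta_\xi},u_{\alpha_\eta}-u_{\beta_\eta}\rangle=\psi_j-\psi_j-\psi_j+\psi_j=0.$$
Thus $f$ has non-zero inner products with uncountably many pairwise orthogonal vectors, which contradicts Bessel's inequality.

Remove from $A$ the exceptional countable sets for all $j<\lambda$, and let $A'$ be the remaining set. At most $\lambda<\kappa^+$ points have been removed, so $\gamma'(w)$ still maps $A'$ onto $\Lambda$. The set $R=A'\times\{w\}$ is as required.
\end{proof}

\begin{corollary}\label{generic}
There is a labelled hypergraph with fewer than $\beth_\w$ vertices that has a $\mu$-generic edge for every Radon probability measure $\mu$ on $G^{[V]^d}$.
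\end{corollary}

\begin{proof}
Apply Theorem~\ref{partition} with $r=d+1$, $\lambda=\aleph_0$ and $\Lambda=G$. We can assume that the sets $V_1,\dots,V_{d+1}$ are pairwise disjoint. Their union $V$ is infinite, because $\gamma$ maps their product onto $G$. Identify each $v\in V_1\times\dots\times V_{d+1}$ with the set $\{v_1,\dots,v_{d+1}\}$, and let $E$ consist of all these sets. Put $s_i(v)=v\setminus\{v_i\}\in[V]^d$.

Let $\mu$ be a Radon probability measure on $G^{[V]^d}$. For clopen sets $K_1,\dots,K_{d+1}\subset G$ the function
$$v\mapsto\mu\{h:h(s_i(v))\in K_i\mbox{ for all }i\le d+1\}$$
is cylindrical. There are countably many such functions, so all of them are constant on some set $R\subset E$ with $\gamma(R)=G$. Hence the joint distribution of $h(s_1(v)),\dots,h(s_{d+1}(v))$ under $\mu$ is the same for all $v\in R$. In particular, the distribution $\nu$ of their sum does not depend on $v\in R$.

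By the Fubini Theorem for $\nu$ and the Haar measure $m$ of $G$,
$$\int_G\nu(N-g)\,dm(g)=\int_Gm(N-a)\,d\nu(a)=0.$$
So $\nu(N-g)=0$ for some $g\in G$. Any edge $e\in R$ with $\gamma(e)=g$ satisfies $\mu(\sigma_e^{-1}(N))=\nu(N-g)=0$.
\end{proof}

\section{Supports of measures and convergent sequences in $d$-open compacta}\label{s5}

A space is {\em extremally disconnected} if any two disjoint open sets in it have disjoint closures. The {\em support} $\supp(\mu)$ of a Radon measure $\mu\ge0$ is the complement of the union of all open $\mu$-null sets.

\begin{proposition}\label{support}
Let $H$ be a labelled hypergraph and $\mu$ a Radon probability measure on $X=X(H)$. Suppose that for every $p\in P$ the image of $\mu$ under the map $h_p:X\to G^{[V]^d}$ has a generic edge. Then $S=\supp(\mu)$ is extremally disconnected.
\end{proposition}

\begin{proof}
Let $O_0,O_1$ be disjoint open subsets of $S$. The space $S$ is zero-dimensional and has countable cellularity. Taking a maximal disjoint family of clopen subsets of $S$ in each $O_i$, we find pairwise disjoint clopen sets $S_k\subset S$, $k\in\IN$ (possibly empty), such that $\bigcup_{\bar k=i}S_k$ is a dense subset of $O_i$ for $i\in\{0,1\}$. Extend each $S_k$ to a clopen set $U_k\subset X$ with $U_k\cap S=S_k$. Subtracting from each $U_k$ the preceding sets, we can make the sets $U_k$ pairwise disjoint.

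Define a continuous map $\varphi:X\to T$ by $\varphi=k$ on $U_k$ and $\varphi=\infty$ outside $\bigcup_kU_k$. It depends on countably many coordinates, so it factors through the quotient map $X\to X_\xi$ for some $\xi<\w_1$. Hence there is $p\in P_\xi$ such that $x_p\in Y_{\varphi(x)}$ for all $x\in X$.

Let $e$ be a generic edge for the image of $\mu$ under $h_p$. Consider the continuous function $f:X\to\{0,1\}$, $f(x)=c_p(x)(e)$. By (\ref{rule}), for every $k\in\IN$ the open set $\{x\in U_k:f(x)\ne\bar k\}$ is contained in the $\mu$-null set $\{x\in X:\sigma_e(h_p(x))\in N\}$. Therefore it is disjoint from $S$, which means that $f=\bar k$ on $S_k$. By continuity, $f=i$ on the closure of $O_i$. So the closures of $O_0$ and $O_1$ are disjoint.
\end{proof}

We can now prove the two main results. Recall that every $d$-open compactum is zero-dimensional and openly generated.

\begin{theorem}\label{main1}
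For every $d\in\IN$ there is an infinite $d$-open compactum $X$ of weight $<\beth_\w$ in which the support of every Radon probability measure is extremally disconnected.
\end{theorem}

\begin{proof}
Let $X=X(H)$ for the hypergraph $H$ from Corollary~\ref{generic}. Then apply Proposition~\ref{weight}, Theorem~\ref{dopen} and Proposition~\ref{support}.
\end{proof}

\begin{theorem}\label{main2}
For every $d\in\IN$ there is a $d$-open compactum $X$ of weight $\beth_d^+$ in which the closure of every countably infinite discrete subspace is homeomorphic to $\beta\IN$. In particular, $X$ contains no non-trivial convergent sequences, and all dyadic subspaces of $X$ are finite.
\end{theorem}

\begin{proof}
Let $X=X(H)$ for the hypergraph $H$ from Proposition~\ref{atomic}. This space is $d$-open by Theorem~\ref{dopen}. The Hausdorff formula gives $(\beth_d^+)^{\aleph_0}=\beth_d^+\cdot\beth_d^{\aleph_0}=\beth_d^+$, so $w(X)=\beth_d^+$ by Proposition~\ref{weight}.

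Let $D=\{x_n:n\in\IN\}$ be an infinite discrete subspace of $X$. Its closure $\overline D$ is the support of the measure $\mu=\sum_n2^{-n}\delta_{x_n}$, and every continuous image of $\mu$ is concentrated on a countable set. By Proposition~\ref{support}, $\overline D$ is extremally disconnected. All subsets of $D$ are open in $\overline D$, so disjoint subsets of $D$ have disjoint closures. This means that $\overline D=\beta D$. The last statement follows, since every infinite dyadic compactum contains a non-trivial convergent sequence.
\end{proof}

The cases $d=1$ and $d=2$ of Theorem~\ref{main2} settle Problems~\ref{prob1} and~\ref{prob2}.

\begin{corollary}
There is an openly generated compactum of weight $\cc^+$ without non-trivial convergent sequences. There is a $2$-open compactum that is not dyadic.
\end{corollary}

By Theorem~\ref{milovich}, each $d$-open compactum of weight $\le\aleph_d$ is Dugundji, and hence dyadic. So the weights in Theorem~\ref{main2} cannot be lowered in ZFC.

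\begin{corollary}\label{sharp}
Under GCH, the smallest weight of an infinite $d$-open compactum without non-trivial convergent sequences is $\aleph_{d+1}$.
\end{corollary}

\begin{corollary}
The existence of an openly generated compactum of weight $\aleph_2$ without non-trivial convergent sequences is independent of ZFC.
\end{corollary}

\begin{proof}
Under CH such a space exists by Theorem~\ref{main2}. Under Martin's Axiom every compactum of weight $<\cc$ is sequentially compact \cite{vD}, and this axiom is consistent with $\cc>\aleph_2$.
\end{proof}

Next we turn to measures and function spaces. A Banach space has the {\em Grothendieck property} if every weak$^*$ convergent sequence in its dual is weakly convergent. Grothendieck \cite{Gr} proved that $C(S)$ has this property for every extremally disconnected compactum $S$.

\begin{corollary}\label{groth}
Each compactum $X$ from Theorem~\ref{main1} has the following properties:
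\begin{enumerate}
\item $X$ carries no strictly positive Radon measure;
\item the Banach space $C(X)$ has the Grothendieck property.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise $X$ is extremally disconnected, so the algebra $\Clop(X)$ is complete. Since $X$ is infinite and $1$-open, $\Clop(X)$ has a countably infinite relatively complete subalgebra. But a relatively complete subalgebra of a complete algebra is complete, and no countably infinite Boolean algebra is complete.

(2) Let $(\mu_n)$ be a weak$^*$ null sequence in $C(X)^*$, not identically zero. All the measures $\mu_n$ are concentrated on the support $S$ of the finite measure $\sum_n2^{-n}|\mu_n|/(1+\|\mu_n\|)$. By the Tietze--Urysohn Theorem, $(\mu_n)$ is weak$^*$ null in $C(S)^*$. As $S$ is extremally disconnected, this sequence is weakly null in $C(S)^*$, and hence in $C(X)^*$.
\end{proof}

Valov \cite{V} proved that for every embedding of an openly generated compactum $X$ into a compactum $K$ there is an extension operator $u:C(X)\to C(K)$ which preserves order and satisfies $u(f+a)=u(f)+a$ for all constants $a$; see also \cite[\S\S2,4]{BR}. Together with Corollary~\ref{groth}, this shows how far the non-linear extension theory is from the linear one.

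\begin{corollary}
Let $X$ be a compactum from Theorem~\ref{main1}, embedded into a Cantor cube $K$. Then the metric space $C(X)$ is isometric to a $1$-Lipschitz retract of $C(K)$. However, the Banach space $C(X)$ is not isomorphic to a subspace of $C(\{0,1\}^\tau)$ for any cardinal $\tau$.
\end{corollary}

\begin{proof}
Let $u$ be Valov's operator. The inequality $f\le g+\|f-g\|$ implies $u(f)\le u(g)+\|f-g\|$, so $u$ is $1$-Lipschitz. Being an extension operator, it is an isometric embedding. The map $f\mapsto u(f|X)$ is a $1$-Lipschitz retraction of $C(K)$ onto its image.

Suppose that $C(X)$ is isomorphic to a subspace $L$ of $C(\{0,1\}^\tau)$. Since $X$ is infinite, $L$ contains a subspace $L_0$ isomorphic to $c_0$. For some countable set $A\subset\tau$, the space $L_0$ lies in the separable complemented subspace $C(\{0,1\}^A)$ of $C(\{0,1\}^\tau)$. By Sobczyk's Theorem \cite{So}, every copy of $c_0$ in a separable Banach space is complemented. Hence $L_0$ is complemented in $C(\{0,1\}^\tau)$, and therefore in $L$. This contradicts Corollary~\ref{groth}, because the Grothendieck property passes to complemented subspaces and $c_0$ does not have it.
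\end{proof}

\section{Some Open Problems}

\subsection{Examples of small weight}

Under CH every openly generated compactum of weight $\le\cc$ is Dugundji, by Theorem~\ref{shchepin}.

\begin{problem}
Is it consistent that some infinite openly generated compactum of weight $\le\cc$ has no non-trivial convergent sequences? Can such a space be separable?
\end{problem}

The proof of Theorem~\ref{partition} uses larger cardinals than the proof of Proposition~\ref{atomic}.

\begin{problem}
Can the compactum in Theorem~\ref{main1} be chosen to have weight $\beth_d^+$?
\end{problem}

\subsection{Continuous images of Cantor cubes}

The non-dyadic $d$-open compacta of Theorem~\ref{main2} have weight $\beth_d^+$, whereas Shapiro's example for $d=1$ has weight $\aleph_2$ in ZFC.

\begin{problem}
Is there, in ZFC, a non-dyadic $d$-open compactum of weight $\aleph_{d+1}$ for every $d\ge2$?
\end{problem}

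\end{document}
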